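\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cq}{\mathbb{C}_q[G]}
\newcommand{\Uq}{U_q(\mathfrak{g})}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\begin{center}
{\LARGE FRT-duals and Products of Hopf Subalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of a theorem of Kr\"ahmer, conjectured by Hodges:
if $q$ is not a root of unity, then the FRT-dual of $\Cq\bowtie\Cq$ is
isomorphic to $\Cq^\op\bowtie\Uq$. The theorem is deduced from an
elementary fact. In any Hopf algebra, a cosemisimple Hopf subalgebra
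without nontrivial group-like elements is linearly disjoint from every
pointed Hopf subalgebra. The factorizability of $\Cq$ is not used and is
obtained as a corollary.
\end{abstract}

\section{Overview}
The l-functionals of a coquasitriangular Hopf algebra $\A$ generate a Hopf
subalgebra $\U(\A)$ of the Hopf dual $\A^\circ$, the FRT-dual of $\A$. The
quantum double $\A\bowtie\A$ has an FRT-dual of its own, and Hodges [Ho],
building on work of Majid (see [Ma]), constructed an epimorphism of Hopf
algebras
$$
  \zeta:\A^\op\bowtie\U(\A)\rightarrow\U(\A\bowtie\A).
$$
Now let $\A=\Cq$, where $G$ is any connected complex semi-simple group and
$q\in\mathbb{C}\setminus\{0\}$ is not a root of unity. Then
$\U(\A)\simeq\Uq$. Hodges conjectured that $\zeta$ is bijective in this
case, and this is the main theorem of [Kr].

We prove the following statements:
\begin{enumerate}
\item Let $\C,\Pp$ be Hopf subalgebras of a Hopf algebra $\Hh$. If $\C$ is
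cosemisimple with $1$ as its only group-like element and $\Pp$ is pointed,
then the multiplication map $\C\otimes\Pp\rightarrow\Hh$ is injective
(Proposition~\ref{disjoint}).
\item The map $\zeta$ is a multiplication map of this kind, with
$\C\simeq\Cq^\op$ and $\Pp\simeq\Uq$. Hence it is an isomorphism
(Theorem~\ref{main}).
\end{enumerate}
The reason for the first statement is that a simple comodule of dimension
at least two, tensored with a one-dimensional comodule, is again simple of
dimension at least two.

The proof in [Kr] embeds $\U(\A\bowtie\A)$ into $\Uq\otimes\Uq$ and
extracts leading terms in both factors. It needs a structure theorem for
the l-functionals of all matrix coefficients, a Poincar\'e-Birkhoff-Witt
basis and the absence of zero divisors. A second route goes through
factorizability in the sense of [RS], that is, the injectivity of
$$
  I:\A\rightarrow\U(\A),\quad a\mapsto l^-(a_{(1)})S(l^+(a_{(2)})).
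$$
For finite-dimensional $\A$ this route is taken in [Ma], Theorem~7.3.5. For
$\Cq$ the injectivity of $I$ is a theorem in its own right, which rests on
the triangular decomposition and the Rosso form. See [Ca], [JL], [BS], and
[VY] for its role in the theory of the double. Our injectivity argument
uses only the coalgebra structure of the two factors and never looks at the
image of $\zeta$ in $\Uq\otimes\Uq$. It yields the injectivity of $I$ as
well (Corollary~\ref{fact}).

Proposition~\ref{disjoint} is modelled on the fact that $(x,y)\mapsto xy$
is injective on the product of two subgroups with trivial intersection. The
closest result known to us is the formula
$\dim\C\Pp=\dim\C\,\dim\Pp/\dim(\C\cap\Pp)$ for arbitrary Hopf subalgebras
of a finite-dimensional semisimple Hopf algebra, see [Bu], section~3. The
nondegeneracy of the Haar functional, which enters our proof, is classical
[La].

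Section~2 recalls the construction of $\zeta$, and section~3 contains the
new argument. Section~4 verifies the known identification
$\U(\Cq)\simeq\Uq$. The facts in sections~2 and~4 are quoted in [Kr] from
[Ho] and [HLT]. We include proofs so that the reader can see that no part
of the difficulty lies there. The notation is that of [Kr], but none of its
results is used. General references are [Mo] and [KS].

\section{Preliminaries on $\A\bowtie\A$ and its FRT-dual}
All vector spaces are complex. A skew-pairing of Hopf algebras is a linear
map $\sigma:\B\otimes\A\rightarrow\mathbb{C}$ with
$\sigma(1\otimes\cdot)=\varepsilon$, $\sigma(\cdot\otimes1)=\varepsilon$
and
\begin{align*}
  \sigma(bb'\otimes a)&=\sigma(b\otimes a_{(1)})\,\sigma(b'\otimes a_{(2)}),\\
  \sigma(b\otimes aa')&=\sigma(b_{(1)}\otimes a')\,\sigma(b_{(2)}\otimes a).
\end{align*}
Its convolution inverse is $\bar\sigma(b\otimes a)=\sigma(S(b)\otimes a)$.
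The quantum double $\A\bowtie\B$ is the coalgebra $\A\otimes\B$ with the
product determined by the following rules: $\A$ and $\B$ are subalgebras,
$ab=a\otimes b$, and
\begin{equation}\label{cross}
  \sigma(b_{(1)}\otimes a_{(1)})\,b_{(2)}a_{(2)}
  =a_{(1)}b_{(1)}\,\sigma(b_{(2)}\otimes a_{(2)}),\quad a\in\A,\ b\in\B.
\end{equation}

A universal r-form on $\A$ is a skew-pairing $r$ of $\A$ with itself such
that (\ref{cross}), with $\sigma=r$, holds in $\A$ for all $a,b\in\A$. Then
$S$ is bijective and $r\circ(S\otimes S)=r$ ([KS], section~10.1). The
skew-pairing axioms say that
$$
  l^+(a):=r(\cdot\otimes a),\quad l^-(a):=\bar r(a\otimes\cdot)
$$
define Hopf algebra homomorphisms $l^\pm:\A^\op\rightarrow\A^\circ$. Their
images generate $\U(\A)$. Applying $f\in\A^\circ$ to (\ref{cross}) and
regarding both sides as functions of $b$, we get
\begin{equation}\label{comm}
  \langle f_{(1)},a_{(1)}\rangle\,f_{(2)}\,l^+(a_{(2)})
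  =l^+(a_{(1)})\,f_{(1)}\,\langle f_{(2)},a_{(2)}\rangle .
\end{equation}

We form $\A\bowtie\A$ with respect to $r$, and $\A^\op\bowtie\U(\A)$ with
respect to the evaluation pairing. Define $m:\A\bowtie\A\rightarrow\A$ and
$\theta:\A\bowtie\A\rightarrow\U(\A)$ by
$$
  m(a\otimes b):=ab,\quad
  \theta(a\otimes b):=l^+(S^{-1}(a))\,l^-(S^{-1}(b)).
$$
The FRT-dual $\U(\A\bowtie\A)$ is taken with respect to the universal
r-form $\hat r=\bar r_{41}\bar r_{31}r_{24}r_{23}$ (see [Ho], section~2).
Written out, this is
\begin{equation}\label{rhat}
\begin{split}
  \hat r((a\otimes b)\otimes(c\otimes d))
  &=\bar r(c_{(1)}d_{(1)}\otimes a)\,r(b\otimes c_{(2)}d_{(2)})\\
  &=\langle\theta(a\otimes b),m(c\otimes d)\rangle .
\end{split}
\end{equation}
Let $m^\circ$ and $\theta^\circ$ be the transposed maps,
$$
  \langle m^\circ(f),x\rangle:=\langle f,m(x)\rangle,\quad
  \langle\theta^\circ(a),x\rangle:=\langle\theta(x),a\rangle,\quad
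  x\in\A\bowtie\A,
$$
and put $\zeta(a\otimes f):=\theta^\circ(a)\,m^\circ(f)$ for $a\in\A$,
$f\in\U(\A)$. The next proposition is due to Hodges ([Ho], section~2).

\begin{prop}\label{hodges}
The maps $\theta^\circ:\A^\op\rightarrow\U(\A\bowtie\A)$ and
$m^\circ:\U(\A)\rightarrow\U(\A\bowtie\A)$ are Hopf algebra homomorphisms.
The second is injective, and the first is injective if $\U(\A)$ separates
the points of $\A$. The map
$\zeta:\A^\op\bowtie\U(\A)\rightarrow\U(\A\bowtie\A)$ is a surjective Hopf
algebra homomorphism.
\end{prop}
\begin{proof}
Since (\ref{cross}) holds in $\A$, the surjection $m$ is a Hopf algebra
homomorphism. So $m^\circ$ is an injective one. By (\ref{rhat}) the
l-functionals of $\A\bowtie\A$ are
$$
  \hat l^+=\theta^\circ\circ m,\quad \hat l^-=m^\circ\circ\theta\circ S.
$$
The first formula shows that $\theta^\circ(a)=\hat l^+(a\otimes1)$ is a
Hopf algebra homomorphism on $\A^\op$ with image $\mathrm{Im}\,\hat l^+$.
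The second shows that $\mathrm{Im}\,\theta$ is a Hopf subalgebra of
$\U(\A)$. It contains $l^\pm(\A)$, so $\mathrm{Im}\,\theta=\U(\A)$. Hence
$m^\circ(\U(\A))=\mathrm{Im}\,\hat l^-$, and $\mathrm{Ker}\,\theta^\circ$
is the annihilator of $\U(\A)$ in $\A$.

Apply (\ref{comm}) to the Hopf algebra $\A\bowtie\A$, the functional
$m^\circ(f)$ and the element $a\otimes1$. The result says that
$\theta^\circ(a)$ and $m^\circ(f)$ satisfy the relation (\ref{cross}) of
$\A^\op\bowtie\U(\A)$. So $\zeta$ is a Hopf algebra homomorphism. It is
onto because its image contains $\mathrm{Im}\,\hat l^\pm$.
\end{proof}

We also need the Haar functional of a cosemisimple Hopf algebra $\C$. Write
$\C=\mathbb{C}1\oplus\C'$, where $\C'$ is the sum of the simple
subcoalgebras other than $\mathbb{C}1$. Define
$h:\C\rightarrow\mathbb{C}$ by $h(1)=1$ and $h(\C')=0$. Then
\begin{equation}\label{haar}
  N:=\{a\in\C\,|\,h(ba)=0\mbox{ for all }b\in\C\}=0.
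\end{equation}
Indeed, $x_{(1)}h(x_{(2)})=h(x)1$ for all $x\in\C$, and therefore
$a_{(1)}h(ba_{(2)})=S(b_{(1)})h(b_{(2)}a)$. This gives
$\Delta(N)\subset\C\otimes N$. So for $a\in N$ we have
$\varepsilon(a)=h(S(a_{(1)})a_{(2)})=0$. Thus $\varepsilon(N)=0$, and
$a=a_{(1)}\varepsilon(a_{(2)})=0$.

\section{Application to quantum groups}
Fix a connected complex semi-simple group $G$ with Lie algebra
$\mathfrak{g}$. Let $\alpha_i$ be the simple roots, $\mathbf{L}$ the
character lattice of a maximal torus and $\mathbf{L}^+$ its set of dominant
elements. The invariant scalar product is normalized by
$\langle\alpha_i,\alpha_j\rangle=d_ia_{ij}$, the symmetrized Cartan matrix.
Let $q\neq0$ be a complex number that is not a root of unity. Rational
powers of $q$ are defined by a fixed logarithm.

As in [Ho] and [Kr], the algebra $\Uq$ is generated by $E_i$, $F_i$ and
$K_\lambda$, $\lambda\in\mathbf{L}$. With $K_i:=K_{\alpha_i}$, the
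relations are $K_0=1$, $K_\lambda K_\mu=K_{\lambda+\mu}$, the $q$-Serre
relations and
\begin{gather*}
  K_\lambda E_iK_{-\lambda}=q^{\langle\lambda,\alpha_i\rangle}E_i,\quad
  K_\lambda F_iK_{-\lambda}=q^{-\langle\lambda,\alpha_i\rangle}F_i,\\
  [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q^{d_i}-q^{-d_i}}.
\end{gather*}
The $K_\lambda$ are group-like, and
\begin{equation}\label{copr}
  \Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad
  \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i.
\end{equation}
For $\lambda\in\mathbf{L}^+$ let $V(\lambda)$ be the finite-dimensional
simple module with highest weight $\lambda$, and let $v_\lambda$ be a
highest weight vector. The commutation relation of $E_i$ and $F_i$ gives
\begin{equation}\label{nonzero}
  E_iF_iv_\lambda\neq0\quad\mbox{if}\quad\langle\lambda,\alpha_i\rangle\neq0.
\end{equation}
Finite direct sums of the $V(\lambda)$ are closed under tensor products and
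duals. Their matrix coefficients $c_{u,v}(f):=u(fv)$ span the Hopf algebra
$\Cq\subset\Uq^\circ$. Its universal r-form is given by the R-matrix, see
(\ref{rmat}) below. The following identification is known and is verified
in section~4.

\begin{prop}\label{isom}
The evaluation map $\Uq\rightarrow\Cq^\circ$ is injective, and its image is
$\U(\Cq)$.
\end{prop}

The next statement concerns arbitrary Hopf algebras. Recall that a Hopf
algebra is called pointed if all its simple comodules are one-dimensional.

\begin{prop}\label{disjoint}
Let $\C$ and $\Pp$ be Hopf subalgebras of a Hopf algebra $\Hh$. Assume that
$\C$ is cosemisimple and has no group-like element except $1$, and that
$\Pp$ is pointed. Then the map $\C\otimes\Pp\rightarrow\Hh$,
$a\otimes x\mapsto ax$, is injective.
\end{prop}
\begin{proof}
Write $\C=\mathbb{C}1\oplus\C'$ as in section~2. We first show that
\begin{equation}\label{meet}
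  \Pp\cap\C'\Pp=0.
\end{equation}
Every element of this intersection lies in $V\cap WV$ for suitable
finite-dimensional right coideals $V\subset\Pp$ and $W\subset\C'$. Regard
these spaces as right $\Hh$-comodules.

The composition factors of $V$ are one-dimensional, hence of the form
$\mathbb{C}g$ with $g$ group-like. The composition factors $M$ of $W$ have
dimension at least two, since the coalgebra $\C'$ contains no group-like
element. Each $M\otimes\mathbb{C}g$ is simple, because tensoring with
$\mathbb{C}g$ is undone by tensoring with $\mathbb{C}g^{-1}$. So all
composition factors of $W\otimes V$ have dimension at least two.
Multiplication $W\otimes V\rightarrow WV$ is a surjective comodule map, so
the same holds for $WV$. Thus $V$ and $WV$ have no composition factor in
common, and $V\cap WV=0$. This proves (\ref{meet}).

Now suppose that $\sum_ia_ix_i=0$ with $a_i\in\C$ and linearly independent
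$x_i\in\Pp$. For every $b\in\C$ we have
$$
  \sum_ih(ba_i)\,x_i=\sum_i\bigl(h(ba_i)1-ba_i\bigr)x_i\in\Pp\cap\C'\Pp=0.
$$
Hence $h(ba_i)=0$ for all $b$ and $i$, and $a_i=0$ by (\ref{haar}).
\end{proof}

Kr\"ahmer's theorem is a special case.

\begin{thm}\label{main}
For every connected complex semi-simple group $G$ and every $q\neq0$ that
is not a root of unity, the map
$$
  \zeta:\Cq^\op\bowtie\Uq\rightarrow\U(\Cq\bowtie\Cq)
$$
is an isomorphism of Hopf algebras.
\end{thm}
\begin{proof}
The elements of $\Cq$ are functionals on $\Uq$, so $\U(\Cq)$ separates them
by Proposition~\ref{isom}. By Proposition~\ref{hodges}, $\theta^\circ$ and
$m^\circ$ therefore identify $\Cq^\op$ and $\Uq$ with Hopf subalgebras $\C$
and $\Pp$ of $\U(\Cq\bowtie\Cq)$. The epimorphism $\zeta$ becomes the
multiplication map on $\C\otimes\Pp$. It remains to check the assumptions
of Proposition~\ref{disjoint}.

As a coalgebra, $\C$ is the direct sum of the matrix coalgebras
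$\mathrm{End}(V(\lambda))^*$, so it is cosemisimple. If $\lambda\neq0$,
then $\langle\lambda,\alpha_i\rangle\neq0$ for some $i$, and
$\dim V(\lambda)\ge2$ by (\ref{nonzero}). So $1$ is the only group-like
element of $\C$.

Let $\Pp_n$ be spanned by the words in the generators with at most $n$
letters of the form $E_i$ or $F_i$, and let $\Pp_{-1}:=0$. By (\ref{copr})
each such word $w$ satisfies
$\Delta(w)\in w\otimes K_\mu+\Pp_{n-1}\otimes\Pp$ for some $\mu$. So
$\Pp_n/\Pp_{n-1}$ is a sum of one-dimensional comodules. Every simple
comodule embeds into $\Pp=\bigcup_n\Pp_n$, so $\Pp$ is pointed.
\end{proof}

The same proof shows that $\zeta$ is bijective for every coquasitriangular
Hopf algebra $\A$ that is cosemisimple, has no group-like element except
$1$, and has a pointed FRT-dual separating its points. In particular, one
may replace $r$ by $\bar r_{21}$, as is done in [Ho], since this only
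interchanges $l^+$ and $l^-$.

\begin{cor}\label{fact}
The map $I:\Cq\rightarrow\Uq$ is injective.
\end{cor}
\begin{proof}
As a functional on $\Cq\otimes\Cq$, the element $\zeta(a\otimes f)$ equals
$l^-(a_{(1)})f_{(1)}\otimes l^+(a_{(2)})f_{(2)}$. Hence
$$
  \zeta\bigl(a_{(1)}\otimes S(l^+(a_{(2)}))\bigr)=I(a)\otimes1.
$$
If $I(a)=0$, then $a_{(1)}\otimes S(l^+(a_{(2)}))=0$ by Theorem~\ref{main}.
Applying $\mathrm{id}\otimes\varepsilon$ gives $a=0$.
\end{proof}

\section{L-functionals and Chevalley generators}
Let $U_q(\mathfrak{n}_+)$ and $U_q(\mathfrak{n}_-)$ be the subalgebras
generated by the $E_i$ and by the $F_i$. The standard universal r-form of
$\Cq$ is
\begin{equation}\label{rmat}
  r(c_{u,v}\otimes c_{u',v'})
  =(u\otimes u')\Bigl(D\sum_\gamma\Theta_\gamma(v\otimes v')\Bigr),
\end{equation}
see [KS], sections~8.3 and~10.1, or [VY], Theorem~3.108. Here $D$
multiplies a tensor product of vectors of weights $\mu$ and $\nu$ by
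$q^{\langle\mu,\nu\rangle}$. The element
$\Theta_\gamma=\Theta'_\gamma\otimes\Theta''_\gamma$ (summation understood)
of $U_q(\mathfrak{n}_+)\otimes U_q(\mathfrak{n}_-)$ has weight
$(\gamma,-\gamma)$. Beyond this we only need the lowest terms
$$
  \Theta_0=1\otimes1,\quad
  \Theta_{\alpha_i}=(q^{d_i}-q^{-d_i})\,E_i\otimes F_i.
$$

\noindent{\bf Proof of Proposition~\ref{isom}.}
We first determine the image. If $u$ and $v$ have weights $-\mu$ and $\nu$,
then (\ref{rmat}) gives the following equalities of functionals on $\Cq$:
\begin{align*}
  l^+(c_{u,v})&=u(\Theta''_{\nu-\mu}v)\,K_\mu\Theta'_{\nu-\mu},\\
  l^-(S^{-1}(c_{u,v}))&=u(\Theta'_{\mu-\nu}v)\,K_\mu\Theta''_{\mu-\nu}.
\end{align*}
So $\U(\Cq)$ lies in the image of $\Uq$. Taking $v=v_\lambda$ and
$\mu=\lambda$ in the first formula shows that $\U(\Cq)$ contains
$K_\lambda$ for $\lambda\in\mathbf{L}^+$. Being a Hopf subalgebra, it then
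contains $K_\lambda$ for all $\lambda\in\mathbf{L}$. Next choose
$\lambda\in\mathbf{L}^+$ with $\langle\lambda,\alpha_i\rangle\neq0$. By
(\ref{nonzero}) and for suitable $u$, the first formula with $v=v_\lambda$
yields $K_{\lambda-\alpha_i}E_i$, and the second with $v=F_iv_\lambda$
yields $K_\lambda F_i$. So $\U(\Cq)$ is the whole image. This is all that
the injectivity of $\zeta$ on $\Cq^\op\bowtie\U(\Cq)$ requires, because the
filtration used to prove pointedness passes to quotients.

The injectivity of the evaluation map only serves to name the second factor
$\Uq$. It is the textbook fact that $\Uq$ acts faithfully on the sum of the
$V(\lambda)$. Since [Ja], Proposition~5.11, states it for one choice of
lattices, we repeat Jantzen's argument for general $\mathbf{L}$.

Suppose that $f\neq0$ annihilates all $V(\lambda)$. Write
$f=\sum_{a,b}y_ap_{ab}x_b$, where the $y_a\in U_q(\mathfrak{n}_-)$ and the
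$x_b\in U_q(\mathfrak{n}_+)$ are finite linearly independent families of
weight vectors and the $p_{ab}$ are linear combinations of the $K_\nu$. Let
$\beta$ be maximal among the weights of those $x_b$ for which some
$p_{ab}\neq0$. Let $w$ be a lowest weight vector of $V(\mu)^*$. By
(\ref{copr}), the component of $f(w\otimes v_\lambda)=0$ whose first factor
has weight $\beta-\mu$ is
$$
  \sum_a\ \sum_{b:\,x_b\text{ of weight }\beta}
  t_a\,p_{ab}(\lambda-\mu+\beta)\;x_bw\otimes y_av_\lambda .
$$
Here the $t_a$ are powers of $q$, and $p(\xi)$ is the eigenvalue of $p$ on
vectors of weight $\xi$.

The annihilator of $v_\lambda$ in $U_q(\mathfrak{n}_-)$ is the left ideal
generated by the $F_i^{1+\langle\lambda,\alpha_i\rangle/d_i}$ ([Ja], 5.9,
together with complete reducibility), and the analogous statement holds for
$w$. So the vectors $x_bw\otimes y_av_\lambda$ are linearly independent for
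all sufficiently dominant $\lambda,\mu\in\mathbf{L}^+$. Every element of
$\mathbf{L}$ equals $\lambda-\mu+\beta$ for some such pair. Hence the
$p_{ab}$ in the sum vanish as functions on $\mathbf{L}$. The $K_\nu$ define
distinct characters of $\mathbf{L}$, so these $p_{ab}$ are zero. This
contradicts the choice of $\beta$.\hfill$\Box$

\begin{thebibliography}{HLT}
\bibitem[BS]{BS} P.~Baumann, F.~Schmitt, Classification of bicovariant
differential calculi on quantum groups (a representation-theoretic
approach), Comm. Math. Phys. 194 (1998), 71--86.
\bibitem[Bu]{Bu} S.~Burciu, On complements and the factorization problem
for Hopf algebras, arXiv:1012.2540.
\bibitem[Ca]{Ca} P.~Caldero, \'El\'ements ad-finis de certains groupes
quantiques, C. R. Acad. Sci. Paris S\'er. I 316 (1993), 327--329.
\bibitem[Ho]{Ho} T.~J.~Hodges, Double quantum groups and Iwasawa
decomposition, J. Algebra 192 (1997), 303--325, arXiv:q-alg/9601024.
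\bibitem[HLT]{HLT} T.~J.~Hodges, T.~Levasseur, M.~Toro, Algebraic structure
of multi-parameter quantum groups, Adv. Math. 126 (1997), 52--92.
\bibitem[Ja]{Ja} J.~C.~Jantzen, Lectures on Quantum Groups, AMS, 1996.
\bibitem[JL]{JL} A.~Joseph, G.~Letzter, Separation of variables for
quantized enveloping algebras, Amer. J. Math. 116 (1994), 127--177.
\bibitem[KS]{KS} A.~Klimyk, K.~Schm\"udgen, Quantum Groups and Their
Representations, Springer, 1997.
\bibitem[Kr]{Kr} U.~Kr\"ahmer, FRT-duals as quantum enveloping algebras,
arXiv:math/0210203.
\bibitem[La]{La} R.~G.~Larson, Characters of Hopf algebras, J. Algebra 17
(1971), 352--368.
\bibitem[Ma]{Ma} S.~Majid, Foundations of Quantum Group Theory, Cambridge
University Press, 1995.
\bibitem[Mo]{Mo} S.~Montgomery, Hopf Algebras and Their Actions on Rings,
AMS, 1993.
\bibitem[RS]{RS} N.~Yu.~Reshetikhin, M.~A.~Semenov-Tian-Shansky, Quantum
$R$-matrices and factorization problems, J. Geom. Phys. 5 (1988), 533--550.
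\bibitem[VY]{VY} C.~Voigt, R.~Yuncken, Complex Semisimple Quantum Groups
and Representation Theory, Lecture Notes in Math. 2264, Springer, 2020,
arXiv:1705.05661.
\end{thebibliography}

\end{document}
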